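\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\hU}{\widehat U}
\newcommand{\tin}{t_{\rm in}}
\newcommand{\hin}{h_{\rm in}}
\begin{document}
\begin{center}
{\Large Conservative and Bound-preserving Integrable Discrete Models\\[1mm]
of Arbitrary Order for Soil Water Infiltration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct integrable discrete models of arbitrarily high order for the Broadbridge--White model of infiltration under a time-dependent surface flux. The models are explicit self-adaptive moving mesh schemes, linearized by discrete Cole--Hopf and hodograph transformations. The linear equation involves two neighbouring nodes at $L$ earlier times, with positive weights derived from a quadrature rule for a Brownian exit time. For every bounded nonnegative flux, water is conserved exactly and the water content stays within its physical bounds. For a smooth flux we prove convergence of order $2L-2$ in the maximum norm, without compatibility conditions on the initial data. The estimate is uniform in time if the flux is eventually constant. For a merely measurable flux the mesh points converge with order two. The earlier integrable Crank--Nicolson model is formally of second order and conserves water only approximately.
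\end{abstract}

\section{Introduction}
The volumetric water content $\theta(z,t)$ of an unsaturated soil at depth $z$ obeys the Richards equation
\begin{equation}\label{richards}
\theta_t+J_z=0,\qquad J=K(\theta)-D(\theta)\theta_z,
\end{equation}
with conductivity $K$ and diffusivity $D$. Broadbridge and White \cite{BW} gave a realistic family of soils for which \eqref{richards} is linearizable (see also \cite{FY}), and solved it for a constant surface flux. A variable flux leads to a heat equation with a moving boundary. Such problems can be reduced to Volterra equations \cite{BD} or treated numerically \cite{LB,SW}.

Linearizable discretization of the Burgers equation goes back to Hirota \cite{Hirota}, and discrete hodograph transformations lead to self-adaptive moving mesh schemes \cite{FMO}. Triadis, Broadbridge, Kajiwara and Maruno \cite{TBKM} combined these ideas for the infiltration problem. Their final model applies the Crank--Nicolson scheme to the linear equation. It is formally of second order, and its performance was assessed by computation. No error estimate or bound on $\theta$ is proved in \cite{TBKM}, and the water balance holds only approximately. The authors suggested higher-order versions, but expected the surface condition to become harder to implement.

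For general soils, recent methods include bound-preserving flux-corrected finite elements with numerically verified second order \cite{BKK}, and a spectral-element method of arbitrary order with an exact water balance, whose convergence is examined numerically \cite{MS}. For scalar convection-diffusion equations, high order and a maximum principle can be combined by means of limiters \cite{QK}. Limiters are nonlinear, however, and would destroy the linear structure of an integrable model.

In this paper we construct, for every $L\ge3$, an explicit integrable model with the following properties for all sufficiently small lattice intervals $\ep$.
\begin{enumerate}
\item For every bounded nonnegative flux, it conserves water exactly, preserves the bounds on $\theta$, and keeps the mesh ordered (Theorem \ref{thm:structure}).
\item For a smooth flux, the errors in the mesh points and the water content are $O(\ep^{2L-2}(1+t))$ in the maximum norm. This includes rain falling suddenly on dry soil. If the flux is eventually constant, the factor $1+t$ can be omitted (Theorem \ref{thm:smooth}).
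\item For a measurable flux, the error in the mesh points is $O(\ep^2)$ on bounded time intervals (Theorem \ref{thm:rough}).
\end{enumerate}
To our knowledge, no integrable model for this problem has previously been proved to converge.

The main idea is to raise the order by adding time levels while using only nearest neighbours in space. No special formula is then needed near the surface. The scheme also commutes with spatial translations, so that positivity of its weights gives bounds on $\theta$. Several ingredients are known. Weights are fitted to exact solutions as in Trefftz difference schemes \cite{Ts}. Exit times from small intervals are used to simulate diffusions in \cite{MT}, and high-order multistep methods with nonnegative coefficients are studied in \cite{Len}. Grading a lattice towards an initial singularity is a standard device.

Section \ref{sec:cont} gives the continuum model, its linearization and some estimates. Section \ref{sec:disc} constructs the discrete models and proves their conservation and bounds. Section \ref{sec:conv} proves convergence, Section \ref{sec:comp} compares the models with that of \cite{TBKM}, and Section \ref{sec:concl} concludes.

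\section{The continuum model and its linearization}\label{sec:cont}
In the normalization of \cite{BW,TBKM}, we consider \eqref{richards} for $z,t>0$ with
\begin{equation}\label{model}
D(\theta)=\frac{a}{(b-\theta)^2},\quad K(\theta)=\frac{a\theta^2}{b(b-\theta)},\quad
J(0,t)=R(t),\quad \theta(z,0)=\theta^{(0)}(z),
\end{equation}
where $a=C(C-1)$, $b=C$ and $C>1$. Fix $\theta_*\in(0,b)$. Throughout, $R$ is measurable, $\theta^{(0)}$ is Lipschitz continuous with bounded support, and
\[
0\le R\le R_*:=K(\theta_*),\qquad 0\le\theta^{(0)}\le\theta_*.
\]
Since $K(1)=1$, the choice $\theta_*=1$ admits all fluxes up to the saturated conductivity. We call $R$ \emph{smooth} if it has bounded derivatives of every order on $[0,\infty)$. We never assume that $R(0)$ matches the initial data.

Put $\alpha=a^{1/2}$, and let $Q(t)=\int_0^\infty\theta^{(0)}dz+\int_0^tR(t')\,dt'$ be the total stored water. We use the hodograph variable and Cole--Hopf potential
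\[
Z=\frac1\alpha\int_0^z(b-\theta)\,dz',\qquad U=\exp\int_z^\infty\theta\,dz'.
\]
Regarding $U$ as a function of $(Z,t)$, we recover the physical variables from
\begin{equation}\label{inverse}
bz=\alpha Z+Q-\log U,\qquad \theta=\frac{bp}{\alpha+p},\qquad p=-\frac{U_Z}{U}.
\end{equation}
Substitution in \eqref{model} gives $J=\alpha(p^2-p_Z)/(\alpha+p)$, that is, $(1+p/\alpha)J=U_{ZZ}/U$. At fixed $z$ we have $(\log U)_t=J$ and $\alpha Z_t=J-R$. Hence $(\log U)_t=J+p(J-R)/\alpha$ at fixed $Z$, and
\begin{equation}\label{linear}
U_t=U_{ZZ}+\frac{R}{\alpha}U_Z,\qquad U(0,t)=e^{Q(t)}.
\end{equation}
This is the linear model of \cite{TBKM}, whose unknown is $\phi=e^{-at-\alpha Z-Q}U$.

With $\sigma=Q/\alpha$ and $Y=Z+\sigma(t)$, the function $V(Y,t)=U(Z,t)$ satisfies
\begin{equation}\label{heat}
V_t=V_{YY}\quad(Y>\sigma(t)),\qquad V(\sigma(t),t)=e^{Q(t)}.
\end{equation}
As $\sigma$ is Lipschitz, this problem has a unique continuous solution that is bounded on bounded time intervals \cite{Cannon,Lieb}. By the solution of \eqref{model} we mean the one obtained from it by \eqref{inverse}. For a discontinuous $R$, the surface condition is thus understood as $\int_0^\infty\theta\,dz=Q(t)$.

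The heat equation has the solutions $E_k=\exp(k^2t-kY)$. A uniform state $\theta$ corresponds to $k=\alpha\theta/(b-\theta)$, and then $k^2=(1+k/\alpha)K(\theta)$. Let $k_*$ correspond to $\theta_*$. We set $Q(t)=Q(0)$ and $U(Z,t)=U(Z,0)$ for $t<0$. Then
\begin{equation}\label{key}
0\le(1+k_*/\alpha)\big(Q(t)-Q(t')\big)\le k_*^2(t-t')\qquad(t'\le t).
\end{equation}

Below, $c$ denotes positive constants that may depend on the data and on the order of the scheme, but not on $Z$, $t$ or the lattice interval. We write $\ell=\ell(t)=\min(1,\sqrt t)$.

\begin{lem}\label{lem:reg}
\begin{enumerate}
\item[(i)] $1\le U\le e^Q$, \ $0\le-U_Z\le k_*U$, \ and $|U_{ZZ}|+|U_t|\le cU$.
\item[(ii)] For each $i\ge2$, \ $|\partial_Z^iU|\le c\min(Z,\ell)^{2-i}U$.
\item[(iii)] If $R$ is smooth, then $|\partial_Z^iU|\le c\,\ell^{2-i}U$ for each $i\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The maximum principle gives $1\le U\le e^Q$. For fixed $t_1$, the function
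\[
\exp\big[Q(t_1)+k_*^2(t-t_1)-k_*(Y-\sigma(t_1))\big]
\]
solves the heat equation. By \eqref{key} and $U(Z,0)\ge e^{Q(0)-k_*Z}$, it lies below $V$ on the parabolic boundary for $t\le t_1$. Evaluating at $t=t_1$, we obtain
\begin{equation}\label{twosided}
e^{Q-k_*Z}\le U\le e^Q.
\end{equation}
Thus, for $y>0$, the inequalities $e^{-k_*y}V(Y,t)\le V(Y+y,t)\le V(Y,t)$ hold on $Y=\sigma(t)$. They also hold initially, and therefore everywhere. This proves the bound on $U_Z$.

For $u>0$, \eqref{key} and \eqref{twosided} give
\begin{equation}\label{lateral}
1\le V(Y,t+u)/V(Y,t)\le e^{k_*^2u}\qquad\text{at }Y=\sigma(t+u).
\end{equation}
Choose $\Lambda\ge k_*^2$ with $|V_{YY}|\le\Lambda V$ almost everywhere at $t=0$. The functions $e^{\pm\Lambda t}V(Y,0)$ are a weak supersolution and subsolution. By \eqref{lateral} with $t=0$, they enclose $V$ on the boundary, and hence everywhere. Using this as the initial comparison and \eqref{lateral} as the lateral one, we find
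\[
e^{-\Lambda u}V(Y,t)\le V(Y,t+u)\le e^{\Lambda u}V(Y,t)\qquad(Y\ge\sigma(t+u)).
\]
Hence $|V_{YY}|=|V_t|\le\Lambda V$, and (i) follows. In particular, $\log U$ is uniformly Lipschitz, so values of $U$ at a bounded distance from each other are comparable.

(ii) Since $\sigma$ is nondecreasing, the backward parabolic cylinder of radius $\frac12\min(Z,\ell)$ about $(Y,t)$ lies in the domain. Apply the interior derivative estimates for the heat equation to $V_{YY}$ on this cylinder, and use (i).

(iii) By (ii) we may assume $Z\le\ell$. On $0\le Z'\le2\ell$, $t-\ell^2/2\le t'\le t$, consider
\[
W(Z',t')=U(Z',t')-U(0,t)-Z'U_Z(0,t).
\]
By (i), $|W|\le c\ell^2U(Z,t)$. The function $W$ solves the equation in \eqref{linear} with the source $R(t')U_Z(0,t)/\alpha$ and the boundary value $e^{Q(t')}-e^{Q(t)}$. The time derivatives of both are $O(U(Z,t))$. After rescaling space by $\ell$ and time by $\ell^2$, all data are $O(\ell^2U(Z,t))$ in every fixed H\"older norm. The local boundary Schauder estimates \cite[Ch.~IV, \S10]{LSU} now give (iii).
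\end{proof}

\section{Integrable discrete models with positive weights}\label{sec:disc}
\subsection{Discretization of the linear model}
We first choose the time levels.

\begin{lem}\label{lem:rule}
For every $L\ge1$ there are $s>0$, integers $1\le j_1<\dots<j_L$ and numbers $w_q>0$ such that
\begin{equation}\label{rule}
\sum_{q=1}^Lw_qe^{-\lambda sj_q}=\frac1{\cosh\sqrt\lambda}+O(\lambda^L)\qquad(\lambda\to0).
\end{equation}
\end{lem}

\begin{proof}
The product formula for $\cosh$ shows that $1/\cosh\sqrt\lambda=\mathbb E\,e^{-\lambda\zeta}$, where $\zeta$ is a sum of independent exponential variables with rates $\pi^2(i+\frac12)^2$, $i\ge0$. This variable has a density on $(0,\infty)$ and moments of all orders. Its $L$-point Gauss quadrature rule therefore has distinct positive nodes and positive weights. The weights of an interpolatory rule depend continuously on its distinct nodes. They thus remain positive when the nodes are rounded to multiples of a sufficiently small $s$. The new rule is exact for polynomials of degree less than $L$, which is \eqref{rule}.
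\end{proof}

As is well known, $\zeta$ has the law of the exit time from $(-1,1)$ of the Brownian motion with generator $\partial_Y^2$ started at $0$. The moments of $4\zeta$ of orders $0,1,2,3$ are $1$, $2$, $20/3$, $488/15$. One checks directly that the following rules satisfy \eqref{rule}:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$L$ & $s$ & $(j_q)$ & $(w_q)$ & order $2L-2$\\ \hline
3 & $1/4$ & $(1,2,6)$ & $(8,5,2)/15$ & 4\\
4 & $1/4$ & $(1,2,6,7)$ & $(116,81,24,4)/225$ & 6\\ \hline
\end{tabular}
\end{center}

From now on fix $L\ge3$, a rule as in Lemma \ref{lem:rule}, and a parameter $k_\infty\in[0,k_*]$. This parameter matters only for the time-uniform estimate. Given a time $t$ and a space interval $h$, put $\delta=sh^2$ and $t_q=t-j_q\delta$, and define
\begin{equation}\label{S}
(Sf)(Z,t)=\sum_{q=1}^L\big[w_q^+f(Z+h,t_q)+w_q^-f(Z-h,t_q)\big]\qquad(Z\ge h).
\end{equation}
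In the coordinate $Y$, the points of this stencil have the offsets
\[
\xi_q^\pm=\pm h-\big(\sigma(t)-\sigma(t_q)\big).
\]
The relative defect of $S$ on $E_k$ is therefore
\[
F(k)=\sum_{q,\pm}w_q^\pm\exp(-k^2j_q\delta-k\xi_q^\pm)-1.
\]
We determine the $2L$ weights by the $2L$ linear conditions
\begin{equation}\label{fit}
F/P\ \text{ is entire},\qquad P(k)=k^{2L-2}(k-k_*)(k-k_\infty).
\end{equation}
The weights do not depend on $Z$. They involve the flux only through the increments $Q(t)-Q(t_q)$. Since $F(0)=0$, they sum to one.

\begin{lem}\label{lem:weights}
There is $\ep_*>0$, depending only on the rule, $C$ and $\theta_*$, such that for $h\le\ep_*$ the conditions \eqref{fit} have a unique solution. It satisfies
\[
w_q^\pm=\tfrac12w_q+O(h)>0,\qquad |F^{(2L-2)}(0)|+|F^{(2L-1)}(0)|\le ch^{2L},
\]
uniformly in $t$ and $R$.
\end{lem}

\begin{proof}
Put $\kappa=kh$. Condition \eqref{fit} says that the $2L$ successive divided differences of $\kappa\mapsto F(\kappa/h)$ at the nodes $0,\dots,0,hk_*,hk_\infty$ vanish. The coefficients of this system are analytic in $hk_*$, $hk_\infty$ and $\xi_q^\pm/h=\pm1+O(h)$. It is therefore an $O(h)$ perturbation of the system
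\[
\sum_qe^{-\kappa^2sj_q}\big(w_q^+e^{-\kappa}+w_q^-e^{\kappa}\big)=1+O(\kappa^{2L}).
\]
With $\lambda=\kappa^2$, the even and odd parts of the latter read
\[
\sum_q(w_q^++w_q^-)e^{-\lambda sj_q}=\frac1{\cosh\sqrt\lambda}+O(\lambda^L),\qquad
\sum_q(w_q^+-w_q^-)e^{-\lambda sj_q}=O(\lambda^L).
\]
These are two nonsingular Vandermonde systems, with the solution $w_q^\pm=w_q/2$. This proves unique solvability and the estimate for the weights.

On the circle $|k|=1/h$ we have $|F|\le c$ and, for small $h$, $|P|\ge(2h)^{-2L}$. The maximum modulus principle gives $|F/P|\le ch^{2L}$ inside it. Hence $|F|\le ch^{2L}$ on $|k|=1$, and Cauchy's estimate completes the proof.
\end{proof}

We next choose the lattice. The solution generally has a corner singularity at $z=t=0$, and a multilevel scheme needs starting values. A graded lattice deals with both. For $0<\ep\le\ep_*$, put $I=\lceil2L\log_2(1/\ep)\rceil$, $\tin=4^{-I}$, $\hin=2^{-I}\ep$, and
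\[
h(t)=\begin{cases}
\hin,&0<t\le\tin,\\
2^{-i}\ep,&4^{-i-1}<t\le4^{-i},\quad 1\le i<I,\\
\ep,&t>1/4.
\end{cases}
\]
The lattice times form the set
\[
\cT=\{t>0:\ t\text{ is an integer multiple of }sh(t)^2\}.
\]
The nodes at time $t\in\cT$ are $Z=nh(t)$, $n=0,1,\dots$, and $S$ is always formed with $h=h(t)$. For $0<t'<t$, the ratio $h(t)/h(t')$ is an integer. Thus every stencil point with $t_q>0$ is an earlier lattice point, and no interpolation is ever needed.

Our discrete linear model is
\begin{equation}\label{scheme}
\begin{aligned}
&\hU(Z,t)=(S\hU)(Z,t)&&(t\in\cT,\ Z=h,2h,\dots),\\
&\hU(0,t)=e^{Q(t)}&&(t\in\cT),\\
&\hU(Z,t)=U(Z,0)&&(t\le0).
\end{aligned}
\end{equation}

\subsection{The moving mesh, conservation and bounds}
Write $\hU_n=\hU(nh,t)$. The discrete hodograph and Cole--Hopf transformations are
\begin{equation}\label{dinverse}
bz_n=\alpha nh+Q-\log\hU_n,\qquad \theta_n=\frac{bp_n}{\alpha+p_n},\qquad
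p_n=\frac1h\log\frac{\hU_n}{\hU_{n+1}}.
\end{equation}
We regard $\theta_n$ as the mean water content of the cell $[z_n,z_{n+1}]$. From \eqref{dinverse} we have exactly
\begin{equation}\label{cells}
z_0=0,\qquad z_{n+1}-z_n=\frac{\alpha h}{b-\theta_n},\qquad
\theta_n(z_{n+1}-z_n)=\log\frac{\hU_n}{\hU_{n+1}}.
\end{equation}
So the mesh adapts itself to the water content. Writing $\hat z(nh,t)=z_n$, we may express the model as a closed nonlinear equation for the mesh,
\[
\hat z(Z,t)=-\frac1b\log\sum_{q,\pm}w_q^\pm\exp\big[\pm\alpha h+Q(t_q)-Q(t)-b\hat z(Z\pm h,t_q)\big].
\]
This equation is linearized by \eqref{dinverse}, so it is integrable in the sense of \cite{Hirota,TBKM}.

In summary, each $t\in\cT$ is treated in increasing order as follows.
\begin{enumerate}
\item Solve the $2L\times2L$ system \eqref{fit} for the weights.
\item Set $\hU_0=e^{Q(t)}$, and evaluate $\hU_n$ for $n\ge1$ from \eqref{scheme}. Only finitely many of these values differ from $1$.
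\item When output is required, compute $z_n$ and $\theta_n$ from \eqref{dinverse}.
\end{enumerate}

\begin{thm}\label{thm:structure}
Let $\ep\le\ep_*$. For every measurable flux with $0\le R\le R_*$, all $t\in\cT$ and all $n\ge0$,
\[
0\le\theta_n\le\theta_*,\qquad
\frac{\alpha h}b\le z_{n+1}-z_n\le\frac{\alpha h}{b-\theta_*},\qquad
\sum_{m=0}^\infty\theta_m(z_{m+1}-z_m)=Q(t).
\]
\end{thm}

\begin{proof}
Let $B=e^{Q(t)-k_*Z}$. By \eqref{key},
\[
\frac{B(Z\pm h,t_q)}{B(Z,t)}
=\exp\big[-(1+k_*/\alpha)(Q(t)-Q(t_q))-k_*\xi_q^\pm\big]
\ge\exp\big(-k_*^2j_q\delta-k_*\xi_q^\pm\big).
\]
The weights are positive and $F(k_*)=0$, so $SB\ge B$. Also $S1=1$ and $Se^Q\le e^Q$. Induction over $\cT$ gives
\begin{equation}\label{dtwosided}
\max(1,e^{Q-k_*Z})\le\hU\le e^Q.
\end{equation}

We claim that, at every lattice point,
\begin{equation}\label{ratio}
e^{-k_*h}\hU(Z,t)\le\hU(Z+h,t)\le\hU(Z,t).
\end{equation}
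For $t\le0$ this holds with any $h>0$. Suppose it holds at all times before $t$. By iteration along the finer lattices, it then holds at each $t_q$ with the current interval $h(t)$. For $Z\ge h$ we obtain \eqref{ratio} by applying $S$, whose weights are positive and independent of $Z$. For $Z=0$ it follows from \eqref{dtwosided}.

Thus $0\le p_n\le k_*$, which means $0\le\theta_n\le\theta_*$. The mesh bounds follow from \eqref{cells}. By \eqref{cells} the sum telescopes to $\log\hU_0=Q(t)$.
\end{proof}

\begin{rem}
The functions $A_0+A_1E_{k_\infty}+A_2E_{k_*}$ satisfy the interior equation of \eqref{scheme} exactly, whatever the flux. In particular, the travelling wetting front $V=1+A_1E_{k_\infty}$ is propagated with its exact shape and speed. This is the reason for the time-uniform estimate below.
\end{rem}

\section{Convergence}\label{sec:conv}
Put $r=2L-2\ge4$. We decrease $\ep_*$ whenever necessary. The lattice satisfies
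\begin{equation}\label{grading}
\tin\le\tin/\hin\le\ep^r,\qquad\text{and}\qquad h\le2\ep\ell,\quad t_L\ge t/2\quad\text{for }t>\tin.
\end{equation}
Each $t\in\cT$ exceeds the preceding lattice time (or $0$) by at least $sh(t)^2/4$. Hence, for every nonincreasing $g\ge0$,
\begin{equation}\label{sum}
\sum_{t'\in\cT,\ t'\le t}h(t')^2g(t')\le\frac4s\int_0^tg(t')\,dt'.
\end{equation}
By Lemma \ref{lem:weights}, there is $c_1>0$ such that $A^\pm=\sum_qw_q^\pm$ satisfy
\begin{equation}\label{skew}
A^++A^-=1,\qquad |A^+-A^-|\le c_1h.
\end{equation}

\subsection{The local error}
Let $\tau=SU-U$. Lemma \ref{lem:reg}(i) gives
\[
U(Z\pm h,t_q)=U(Z,t)\pm hU_Z(Z,t_q)+O(h^2U).
\]
Since $w_q^+-w_q^-=O(h)$, it follows that for every flux
\begin{equation}\label{crude}
|\tau|\le ch^2U.
\end{equation}

For a sharper bound, let $t_L>0$ and let $W$ solve the differential equation in \eqref{linear}. Write $\|\cdot\|$ for the supremum over $[Z-h,Z+h]\times[t_L,t]$. Then
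\begin{equation}\label{local}
|SW-W|\le ch^{2L}\Big(\sum_{i=2L-2}^{2L}\|\partial_Z^iW\|+h\|\partial_Z^{2L+1}W\|\Big).
\end{equation}
To see this, pass to the coordinate $Y$, in which $W$ solves the heat equation. Expand $W(Y+\xi_q^\pm,t_q)$ in $\xi_q^\pm$ to degree $2L-1$. Then expand each coefficient $\partial_Y^iW(Y,t_q)$ in time, replacing $\partial_t$ by $\partial_Y^2$, and keep the terms with fewer than $2L$ derivatives in $Y$. All segments involved lie in the stated region, because $0\le\sigma(t)-\sigma(t_q)\le h$. The result is
\[
W(Y+\xi_q^\pm,t_q)=\sum_{i<2L}\partial_Y^iW(Y,t)\,v_i(\xi_q^\pm,-j_q\delta)
+O\big(h^{2L}\|\partial_Z^{2L}W\|+h^{2L+1}\|\partial_Z^{2L+1}W\|\big),
\]
where the heat polynomials $v_i$ are defined by $E_k=\sum_i(-k)^iv_i(Y,t)$. The coefficient of $\partial_Y^iW(Y,t)$ in $SW-W$ is thus $(-1)^iF^{(i)}(0)/i!$. It vanishes for $i<2L-2$ by \eqref{fit}, and is $O(h^{2L})$ for $i=2L-2,2L-1$ by Lemma \ref{lem:weights}. This proves \eqref{local}.

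We say that the flux is \emph{eventually constant} if $R(t)=R_\infty$ for all $t\ge T$, for some $T$. In this case we always choose $k_\infty\ge0$ by
\[
k_\infty^2=(1+k_\infty/\alpha)R_\infty.
\]

\begin{lem}\label{lem:local}
Let $R$ be smooth. Put $g(t)=(1+t)^{-2}$ if $R$ is eventually constant, and $g(t)=1$ otherwise. Then for $t>\tin$ and $Z\ge h$,
\[
|\tau|\le c\,\ep^rh^2g\,U,\qquad |\tau_Z|\le c\,\ep^rh^2g\,\ell^{-1}U.
\]
\end{lem}

\begin{proof}
Apply \eqref{local} to $U$ and to $U_Z$, noting that $\tau_Z=SU_Z-U_Z$. Lemma \ref{lem:reg}(iii) and \eqref{grading} give
\[
|\tau|\le ch^{2L}\ell^{2-2L}U\le c\ep^rh^2U,\qquad |\tau_Z|\le c\ep^rh^2\ell^{-1}U.
\]
It remains to treat an eventually constant flux for $t\ge T+2$.

If $R_\infty=0$, the odd extension of $U-e^{Q(T)}$ is a bounded solution of the heat equation on the line for $t\ge T$. Hence $|\partial_Z^iU|\le c(t-T)^{-i/2}$. Only derivatives with $i\ge4$ occur in \eqref{local}, and $U\ge1$, so the claim follows.

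If $R_\infty>0$, put $\rho=R_\infty/\alpha$, so that $0<\rho<k_\infty$. For $t\ge T$ the function $G=e^{Q-k_\infty Z}$ is a multiple of $E_{k_\infty}$. The remainder $W=U-1-G$ satisfies
\[
W_t=W_{ZZ}+\rho W_Z,\qquad W(0,t)=-1.
\]
On $[0,T]$, the function $1+ce^{\rho^2t-\rho Z}$ is a supersolution of \eqref{linear} that dominates the data when $c$ is large. So $|W(Z,T)|\le ce^{-\rho Z}$. Since $e^{-\rho Z}$ is a stationary solution, $|W|\le ce^{-\rho Z}$ for all $t\ge T$. Local interior and boundary estimates then give $|\partial_Z^iW|\le ce^{-\rho Z}$ for $t\ge T+1$.

From $U\ge1$ and $|W|\le c$ we get $G\le cU$. Therefore
\[
e^{\rho Q/k_\infty}e^{-\rho Z}=G^{\rho/k_\infty}\le cU,\qquad
|\partial_Z^iW|\le ce^{-\rho Q(t)/k_\infty}U\le c(1+t)^{-2}U.
\]
As $S$ reproduces $1$ and $G$, we have $\tau=SW-W$. Now apply \eqref{local} to $W$ and $W_Z$.
\end{proof}

\subsection{Smooth surface flux}
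Let $z(Z,t)$ be the exact depth given by \eqref{inverse}. Let
\[
\bar\theta_n=\frac1{z_{n+1}-z_n}\int_{z_n}^{z_{n+1}}\theta(z,t)\,dz
\]
be the mean of the exact solution over the computed cell.

\begin{thm}\label{thm:smooth}
Let $R$ be smooth. Put $\Gamma(t)=1$ if $R$ is eventually constant, and $\Gamma(t)=1+t$ otherwise. There is a constant $c$ such that, for all $\ep\le\ep_*$ and $t\in\cT$,
\[
\sup_{n\ge0}\Big(|z_n-z(nh,t)|+|\theta_n-\bar\theta_n|\Big)\le c\,\ep^{2L-2}\,\Gamma(t).
\]
\end{thm}

\begin{proof}
By \eqref{crude} and Lemma \ref{lem:local},
\[
|\tau(Z,t)|\le\eta(t)U(Z,t),\qquad |\tau(Z+h,t)-\tau(Z,t)|\le h\,\eta'(t)U(Z,t).
\]
Here $\eta=c\hin^2$ and $\eta'=c\hin$ for $t\le\tin$, while $\eta=c\ep^rh^2g$ and $\eta'=c\ep^rh^2g/\ell$ for $t>\tin$. By \eqref{grading} and \eqref{sum},
\begin{equation}\label{etasum}
\sum_{t'\le t}\big(\eta(t')+\eta'(t')\big)\le c\ep^r\Gamma(t),\qquad \sum_{t'\le\tin}\eta(t')\le c\tin.
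\end{equation}
All sums and products over time are taken in $\cT$. It suffices to treat small $\ep$, so that $\eta\le1/2$. For larger $\ep\le\ep_*$, the bound on $|\theta_n-\bar\theta_n|$ is trivial, and $|\log(\hU/U)|\le Q(t)$ together with Step 1 on the levels where $\eta\le1/2$ gives the rest; equivalently, we allow $\ep_*$ to depend on the data in this theorem.

\emph{Step 1: the mesh points.} We have $(1-\eta)U\le SU\le(1+\eta)U$, and $\hU=U$ when $Z=0$ or $t\le0$. Positivity of $S$ and induction give
\begin{equation}\label{product}
\prod_{t'\le t}(1-\eta(t'))\le\frac{\hU}{U}\le\prod_{t'\le t}(1+\eta(t')).
\end{equation}
Hence $b|z_n-z(nh,t)|=|\log(\hU/U)|\le c\ep^r\Gamma(t)$.

Now fix $\bar t\in\cT$ and put $E=\ep^r\Gamma(\bar t)$. We may assume $E\le1$, since $|\theta_n-\bar\theta_n|\le\theta_*$ in any case. For $t\le\bar t$, the error $e=\hU-U$ satisfies $|e|\le cEU$, and $e=Se+\tau$ for $Z\ge h$.

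\emph{Step 2: the error near the surface.} Let $\lambda=4c_1+2$ and $\omega(Z)=1-e^{-\lambda Z}$. For $\lambda h\le1$, \eqref{skew} gives
\[
S\omega-\omega=-e^{-\lambda Z}\big[\cosh\lambda h-1-(A^+-A^-)\sinh\lambda h\big]\le-h^2e^{-\lambda Z}.
\]
We claim that, for $t\le\bar t$ and a large constant $N$,
\begin{equation}\label{surface}
|e(Z,t)|\le NE\,e^{Q(t)}\omega(Z).
\end{equation}
This is trivial for $Z=0$ or $t\le0$. For $Z\ge1$ it follows from Step 1 and $U\le e^Q$. For $t\le\tin$ and $Z\ge\hin$, \eqref{etasum} and \eqref{product} give $|e|\le c\tin e^Q$, and $\tin\le\ep^r\hin\le c\ep^r\omega(Z)$. In the remaining case $t>\tin$, $h\le Z<1$, induction gives
\[
|e|\le NEe^Q(\omega-h^2e^{-\lambda})+c\ep^rh^2e^Q\le NEe^Q\omega
\]
as soon as $N\ge ce^\lambda$. This proves \eqref{surface}.

\emph{Step 3: differences of the error.} With $e_n=e(nh,t)$ and $U_n=U(nh,t)$, put
\[
M(t)=\sup_{n\ge0}\frac{|e_{n+1}-e_n|}{hU_n},
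\]
and $M(t)=0$ for $t\le0$. By \eqref{surface}, the term with $n=0$ is at most $N\lambda E$. Since $U$ is nonincreasing in $Z$, telescoping along the lattice at time $t_q$ gives
\[
|e(Z+h,t_q)-e(Z,t_q)|\le hM(t_q)U(Z,t_q)\qquad\text{for }h=h(t).
\]
Taking differences in $e=Se+\tau$ for $n\ge1$, we obtain
\[
M(t)\le\max\Big\{N\lambda E,\ (1+\eta(t))\max_{t'<t}M(t')+\eta'(t)\Big\}.
\]
By \eqref{etasum}, $M(\bar t)\le cE$.

\emph{Step 4: the water content.} At time $\bar t$, put $f_n=e_n/U_n$. Then $|f_n|\le cE$, and $1+f_n\ge1/c$ by Step 1. Moreover,
\[
|f_n-f_{n+1}|\le hM(\bar t)+|f_{n+1}|\,(1-U_{n+1}/U_n)\le cEh.
\]
So $\tilde p_n=h^{-1}\log(U_n/U_{n+1})$ satisfies
\[
|p_n-\tilde p_n|=h^{-1}\big|\log(1+f_n)-\log(1+f_{n+1})\big|\le cE.
\]
By \eqref{inverse}, $b\tilde p_n/(\alpha+\tilde p_n)$ is the mean of $\theta$ over the exact cell $[z(nh,\bar t),z(nh+h,\bar t)]$. It thus differs from $\theta_n$ by at most $cE$. Finally, $p_Z=p^2-U_{ZZ}/U$ is bounded by Lemma \ref{lem:reg}(i), so $\theta$ is uniformly Lipschitz in $z$. The endpoints of the exact and computed cells differ by at most $cE$. Parametrizing both cells affinely, we see that the two means of $\theta$ also differ by at most $cE$.
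\end{proof}

\subsection{Rough surface flux}
Rainfall records are often discontinuous. The same model applies to them without change.

\begin{thm}\label{thm:rough}
Let $R$ be measurable with $0\le R\le R_*$, and let $T>0$. There is a constant $c_T$ such that, for all sufficiently small $\ep$ and all $t\in\cT$ with $t\le T$,
\[
\sup_n|z_n-z(nh,t)|\le c_T\,\ep^2.
\]
If also $t>1/4$, then $\sup_n|\theta_n-\bar\theta_n|\le c_T\,\ep$.
\end{thm}

\begin{proof}
Constants may now depend on $T$, and $U\le e^{Q(T)}$. For $t\le\tin$, \eqref{crude} and the argument for \eqref{product} give $|e|\le c\tin$.

Let $t>\tin$ and $X=Z+\ep$. For $Z\ge2h$, Lemma \ref{lem:reg}(ii), \eqref{grading} and \eqref{local} give $|\tau|\le ch^2((h/Z)^r+\ep^r)$. For $Z=h$ the same bound follows from \eqref{crude}. Since $h/Z\le\min(1,2\ep/X)$ and $r\ge4$,
\begin{equation}\label{roughtau}
|\tau|\le ch^2\big(\ep^3X^{-3}+\ep^2\big).
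\end{equation}
For $H(Z)=Z/X$, a direct calculation with \eqref{skew} gives
\[
SH-H\le\frac{\ep h^2}{X^2-h^2}\Big(c_1-\frac1X\Big)\le-\frac{\ep h^2}{2X^3}+c_2\ep h^2
\]
for some constant $c_2$. For the second inequality, use $X\ge2h$ and treat the cases $X\le1/(2c_1)$ and $X>1/(2c_1)$ separately. Also $St-t\le-sh^2$. Thus $\Phi=\ep^2\big(H+(c_2+1)t/s\big)+\tin$ satisfies
\[
S\Phi-\Phi\le-h^2\big(\tfrac12\ep^3X^{-3}+\ep^2\big).
\]
By \eqref{roughtau} and induction, $|e|\le c\Phi\le c\ep^2$. As $U,\hU\ge1$, the estimate for $z_n$ follows. For $t>1/4$ we have $h=\ep$, so $|p_n-\tilde p_n|\le c\ep$. We conclude as in Step 4 above.
\end{proof}

\section{Comparison with the Crank--Nicolson model}\label{sec:comp}
The computations in \cite{TBKM} use $\theta^{(0)}=0$ and a constant positive flux. Choose $\theta_*$ with $K(\theta_*)=R$, and take $k_\infty=k_*$. By Theorem \ref{thm:structure}, the moisture discrepancy of the present models, measured by the cell sums, is zero, and the water content never exceeds its equilibrium value $\theta_*$. By Theorem \ref{thm:smooth}, the error is $O(\ep^{2L-2})$ uniformly over all depths and all lattice times. This includes both the initial transient and the late stage in which the front travels to infinity.

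The Crank--Nicolson model permits $\delta\gg\ep^2$, whereas we require $\delta=sh^2$. Some restriction is to be expected, since unconditionally positive linear methods of Runge--Kutta or multistep type have order at most one \cite{BC}. Asymptotically, the higher order more than pays for the smaller step.

Indeed, let $\theta^{(0)}=0$, let $R$ be smooth, and fix a final time. Each of the $O(\log(1/\ep))$ stages of the lattice contains $O(\ep^{-2})$ time levels. The region where $\hU\ne1$ grows by at most $h(t)$ per level. Since the intervals of successive stages form a geometric sequence, this region contains $O(\ep^{-2})$ nodes at every level. Each node costs $O(L)$ operations, and the weights cost a fixed amount per level. The total is $O(\ep^{-4}\log(1/\ep))$ operations, with no truncation of the half-line. An error $\gamma$ is therefore attained in
\[
O\big(\gamma^{-2/(L-1)}\log(1/\gamma)\big)
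\]
operations. The Crank--Nicolson model on a fixed interval with $\delta\propto\ep$ takes a number of operations of order $\gamma^{-1}$, even if its formal second order is attained. The exponent $1$ is thus reduced to $2/3$ by the explicit rule with $L=4$, and it tends to zero as $L$ increases.

\begin{rem}
These are asymptotic operation counts in exact arithmetic, and no numerical experiments are reported here. The count is claimed only for initially dry soil, because general initial data must be resolved on the finest lattice. In floating-point arithmetic one should store $\hU-1$, which obeys the same interior equation, and solve \eqref{fit} in the scaled form used in Lemma \ref{lem:weights}.
\end{rem}

\section{Conclusion}\label{sec:concl}
We have constructed explicit integrable moving mesh models of arbitrarily high order for Broadbridge--White infiltration. Their linear equation has positive weights that are independent of depth, and it needs no modification next to the surface. Together with a logarithmic Cole--Hopf transformation, this gives exact conservation and the physical bounds for every bounded nonnegative flux. We have proved convergence of order $2L-2$ for smooth fluxes, uniformly in time when the flux is eventually constant, and second-order convergence of the mesh for measurable fluxes.

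The threshold $\ep_*$ and the error constants depend on $L$ and $C$, and we do not claim uniformity as $C\to1$. Evaporation, for which $R<0$, is not covered. Recovering the full order after a jump of the flux at a positive time would presumably require a bound-preserving refinement of the lattice, which we leave open.

\end{document}
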